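\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\X}{{\cal X}}
\newcommand{\Xp}{{\cal X}(\R_{>0})}
\newcommand{\bs}{{\bf s}}
\newcommand{\bt}{{\bf t}}
\newcommand{\one}{{\bf 1}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Shear coordinates at infinity of cluster Poisson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Let $\X$ be a cluster Poisson variety whose Donaldson--Thomas transformation is a cluster
transformation. We prove that at any positive point of $\X$, every cluster coordinate or its
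inverse is exponentially small in the size of its $c$-vector.

We deduce that cluster coordinate systems converge along every infinite green sequence of
mutations. The limit is a real analytic Poisson diffeomorphism of the whole space $\Xp$ onto an
open convex cone. This extends the shear coordinates of Thurston and Bonahon from Teichm\"uller
spaces to cluster varieties of any rank, tame or wild. Every point of the tropical boundary outside
its positive part gives rise to such coordinate systems.

As an application, the Coxeter transformation of a connected acyclic quiver of infinite type is
analytically conjugate on $\Xp$ to a linear map.
\end{abstract}

\section{Introduction}

\subsection{Geometric motivation: shearing along a geodesic lamination}

An ideal triangulation of a punctured surface identifies its enhanced Teichm\"uller space with a
vector space. After infinitely many flips the edges of the triangulation accumulate on a geodesic
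lamination, and the coordinates attached to them degenerate. Nevertheless a coordinate system
survives in the limit. Thurston \cite{T} and Bonahon \cite{B} showed that shears along a maximal
geodesic lamination map Teichm\"uller space, real analytically and bijectively, onto an open convex
cone. Bonahon and Dreyer \cite{BD} proved the same for Hitchin components of $PSL_n(\R)$.

These theorems rest on an exponential estimate: two leaves which run side by side for a long time
come exponentially close. The estimate is supplied by hyperbolic geometry, or by the Anosov
property.

Fock and Goncharov \cite{FG3} defined an analog of the Thurston boundary for any cluster Poisson
variety $\X$. Each cluster coordinate system accounts for a simplex in this {\it tropical boundary}.
The simplices fill its {\it positive part}. They remarked that in some cases the rest of the
boundary leads to generalized cluster coordinates. For a general $\X$, however, there is no surface
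and no flow from which an exponential estimate could come.

We derive this estimate from the cluster structure alone, and use it to construct the generalized
coordinates.

\vskip 2mm
{\bf Example.} The annulus with one marked point on each boundary circle has two coordinates
$X_1,X_2$. Flipping the edges alternately iterates the map
$$
(X_1,X_2)\longmapsto \bigl(X_2^{-1},\ X_1(1+X_2^{-1})^{-2}\bigr),
$$
which preserves the trace $(1+X_2+X_1X_2)/\sqrt{X_1X_2}$ of the core loop. The limit coordinates
$(w_1,w_2)$ defined below range over the half plane $w_1+w_2<0$, and the trace equals
$2\cosh\frac{w_1+w_2}{2}$. So they are of Fenchel--Nielsen type, and the edge of the half plane
corresponds to pinching the loop.

\subsection{Algebraic perspective: cluster coordinates and their $c$-vectors}

Fix an initial quiver $\bs$ in the sense of \cite{FG2,FG3}. It consists of a lattice $\Lambda$ with a
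basis $\{e_i\}_{i\in I}$, positive integers $d_i$, and a skew-symmetric form $\{\ast,\ast\}$ such that
the numbers $\varepsilon_{ij}=\{e_i,e_j\}d_j$ are integers. Rescaling the form, we assume that the
$d_i$ have no common divisor. Let $\X$ be the associated cluster Poisson variety. A quiver $\bt$
obtained from $\bs$ by mutations has a matrix $\varepsilon^\bt_{ij}$ and coordinates $X_{i,\bt}$ on $\X$.
The mutation of $\bt$ at $k$ acts by
\begin{equation}\label{mut}
X_k'=X_k^{-1},\qquad
X_i'=X_i\bigl(1+X_k^{-{\rm sgn}\,\varepsilon^\bt_{ik}}\bigr)^{-\varepsilon^\bt_{ik}}\quad (i\ne k).
\end{equation}

Let $\Lambda^+$ be the set of non-zero vectors $n=\sum n_ie_i\in\Lambda$ with all $n_i\ge0$, and put
$|n|=\sum n_i$. The {\it $c$-vectors} $c_{i,\bt}$ form a basis of $\Lambda$ with
$\{c_{i,\bt},c_{j,\bt}\}d_j=\varepsilon^\bt_{ij}$. By sign coherence \cite{GHKK}, each of them has the
form $\sigma n$ with $\sigma=\pm1$ and $n\in\Lambda^+$. They are determined by $c_{i,\bs}=e_i$ and the
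rule
\begin{equation}\label{cmut}
c_k'=-c_k,\qquad c_i'=c_i+[\sigma\varepsilon^\bt_{ik}]_+\,c_k\quad(i\ne k),
\end{equation}
where $\sigma$ is the sign of $c_k$ and $[a]_+=\max(a,0)$. The mutation is {\it green} if $\sigma=1$.

Put $M={\rm Hom}(\Lambda,\R)$. Let $M^\circ\subset M$ be the lattice spanned by the basis $\{f_i\}$
dual to $\{d_ie_i\}$. To each $m\in M^\circ$, Gross, Hacking, Keel and Kontsevich \cite{GHKK} attach a
theta function. It is a monomial times a power series $F_m$ in the initial coordinates $X_i$, with
non-negative coefficients and constant term $1$. For $x\in\Xp$ set
$$
L(x)=\sum_{i\in I} d_i\log F_{-f_i}(x)\ \le\ \infty .
$$

\begin{definition}
The quiver $\bs$ is {\rm convergent} if $L(x)<\infty$ for all $x\in\Xp$.
\end{definition}

Suppose that $\bs$ has a reddening sequence, that is, the Donaldson--Thomas transformation of $\X$ is
a cluster transformation. Then the $F_{-f_i}$ are $F$-polynomials of cluster variables, so $\bs$ is
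convergent. This covers all acyclic quivers. By \cite{GS1,GS2} it covers the moduli spaces
$\X_{G,{\mathbb S}}$ of \cite{FG1}, apart from a few exceptions such as closed surfaces with one
puncture.

Here is the basic estimate.

\begin{theorem}\label{A}
Let $\bs$ be convergent and $x\in\Xp$. There are constants $\delta,C>0$ such that for every quiver
$\bt$ and every $k$, writing $c_{k,\bt}=\sigma n$, one has
\begin{equation}\label{est}
\delta|n|-C\ \le\ -\sigma\log X_{k,\bt}(x)\ \le\ C|n| .
\end{equation}
The constants can be chosen uniformly for $x$ in a compact set.
\end{theorem}

The content is in the left inequality. It implies that, outside a finite set of $c$-vectors, the
$c$-vector alone decides whether a coordinate of $x$ is smaller or larger than $1$.

\vskip 2mm
{\bf Example.} Some hypothesis is necessary. Take $I=\Z/4\Z$, $\varepsilon_{i,i+1}=2$,
$\varepsilon_{i,i+2}=0$, and mutate at the pairs $\{1,3\}$ and $\{2,4\}$ in turn. All these mutations are
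green, and the mutated $c$-vectors have sizes $1,3,5,\dots$ But the point with all $X_i=1$ again has
all coordinates equal to $1$ after each pair.

\subsection{Coordinate systems at infinity}

To compare different coordinate systems we remove their monomial parts. Define a diffeomorphism
$$
P_\bt:\Xp\longrightarrow M,\qquad \pr{c_{i,\bt}}{P_\bt(x)}=\log X_{i,\bt}(x).
$$
It is Poisson for the constant bracket on $M$ given by $\{\ast,\ast\}$.

Consider an infinite sequence of mutations $\bs=\bt_0,\bt_1,\bt_2,\dots$ Denote by $\sigma_jn_j$ the
$c$-vector of $\bt_{j-1}$ at which the $j$-th mutation is made.

\begin{definition}
The sequence {\rm escapes} if $\sum_j e^{-a|n_j|}<\infty$ for every $a>0$. Its {\rm shear cone} is the
open convex cone
$$
\Omega=\Bigl\{w\in M~\Big|~\limsup_{j\to\infty}\frac{\pr{n_j}{w}}{|n_j|}<0\Bigr\}.
$$
\end{definition}

For instance, a sequence escapes if the $n_j$ are distinct.

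\begin{theorem}\label{Bthm}
Let $\bs$ be convergent. For every escaping sequence the following holds.

i) The maps $P_{\bt_j}$ converge, uniformly on compact sets, to a real analytic Poisson
diffeomorphism
$$
P_\infty:\Xp\stackrel{\sim}{\longrightarrow}\Omega .
$$

ii) In exponential coordinates, $P_\infty^{-1}$ extends to an open holomorphic embedding
$$
\{z\in{\rm Hom}(\Lambda,\C^*)~|~\log|z|\in\Omega\}\hookrightarrow\X(\C).
$$
\end{theorem}

So at infinity a cluster torus is replaced by a Reinhardt domain, which still contains all positive
points. Escaping sequences are plentiful:

\begin{proposition}\label{green}
i) In a green sequence of mutations the vectors $n_j$ are distinct.

ii) Let $m\in\X(\R^t)$ be a tropical point. A sequence in which each mutation is made at a negative
coordinate of $m$ is green.
\end{proposition}

If $m$ lies outside the positive part of the tropical space, it has a negative coordinate in every
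coordinate system. Then the procedure in ii) never stops, and Theorem \ref{Bthm} applies to it
whatever choices are made. For a measured lamination on a surface, this is the familiar procedure of
splitting a train track.

The estimate also controls complex zeros.

\begin{corollary}\label{zeros}
Let $\bs$ be convergent. There is a neighborhood of $\R_{>0}^I$ in $(\C^*)^I$ containing no zero of any
$F$-polynomial of any quiver reached from $\bs$ by a green sequence.
\end{corollary}

Two questions remain open. We do not prove that the chart obtained from $m$ is independent of the
choices. We also do not know whether limits of arbitrary sequences of charts $P_\bt$, not arranged
along an escaping sequence, are always diffeomorphisms.

\subsection{The action of the cluster modular group}

An element $\gamma$ of the cluster modular group $\Gamma_\X$ is given by a sequence of mutations
followed by an isomorphism with $\bs$. Its powers give an infinite sequence of mutations.

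\begin{theorem}\label{lin}
Let $\bs$ be convergent. Suppose that along this sequence the signs $\sigma_j$ are eventually periodic
and $|n_j|\to\infty$. Then the sequence escapes, and $P_\infty$ conjugates a positive power of $\gamma$
to an integral linear automorphism of the cone $\Omega$.
\end{theorem}

The condition on signs is a weak form of the sign stability of Ishibashi and Kano \cite{IK}.

\vskip 2mm
{\bf Example.} Let $\bs$ be a connected acyclic quiver which is not of Dynkin type. Order $I$ so that
$\varepsilon_{ik}\ge0$ for $i>k$, and let $\gamma$ be the Coxeter transformation, which mutates once at
each vertex in this order. As long as the mutations are green, rule (\ref{cmut}) is a simple
reflection. Powers of a Coxeter element of an infinite irreducible Coxeter group are reduced
\cite{S}, so the mutations stay green forever. The proof of Theorem \ref{lin} then shows that
{\it $\gamma$ itself is analytically conjugate, on all of $\Xp$, to the linear Coxeter element acting on
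$\Omega$.}

In wild rank two these maps have no rational conserved quantity \cite{GKQR}; the question was raised
in \cite{MO}. On the positive quadrant they have a real analytic one, namely the pull back of the
invariant quadratic form.

\vskip 2mm
Next we compare the limits of two orbits. On a surface, this corresponds to comparing two transverse
measures on one lamination.

\begin{corollary}\label{harnack}
Let $\bs$ be convergent, $x,x'\in\Xp$ and $\gamma_j\in\Gamma_\X$. Suppose that $\gamma_jx$ and $\gamma_jx'$
converge to points of the tropical boundary, represented by $m,m'\in\X(\R^t)$. Then in every cluster
coordinate system the coordinates of $m$ and $m'$ have the same signs. The ratios of the non-zero ones
lie between two positive constants, independent of the coordinate system.
\end{corollary}

\paragraph{Earlier work and the method.}
As formal series, the limits $P_\infty$ are products of wall-crossing automorphisms \cite{KS1,GHKK}.
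Kontsevich and Soibelman \cite{KS2} studied convergence of such products for small $X_i$. Limits
along a Kronecker subquiver were computed explicitly by Gaiotto, Moore and Neitzke \cite{GMN}, and
appear as the asymptotic chambers of \cite{H}. Theorem \ref{Bthm} adds convergence at all positive
points, and identifies the image. A statement about signs of coordinates of tropical points, akin to
Theorem \ref{A}, was conjectured in \cite{GN} and proved for random mutation sequences in \cite{BN}.

We do not follow a path of mutations to prove Theorem \ref{A}. A positive point defines a convex
{\it length function} on $M$, and $\log X_{k,\bt}$ is read off from its derivative along a wall of the
scattering diagram. This function breaks along each wall by more than tropical convexity, as in
\cite[Section 8]{GHKK} and \cite{M}, would require. We trace each wall back to the place where it is
created, as in the attractor flow of \cite{D}, and show that the surplus passes from parents to
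children. That step is a statement about convex functions on a plane. It uses the reflection symmetry
of rank two diagrams, which we learned from \cite{GP} and \cite[Theorem 1.24]{GHKK}.

\section{Length functions, walls, and limits of coordinate systems}

We write $p:\Lambda\otimes\R\to M$ for the map $p(n)=\{n,\ast\}$. Let $\one\in M$ be the vector with
$\pr{e_i}{\one}=1$ for all $i$, and put $\|m\|=\max_i|\pr{e_i}{m}|$. A point of $n^\perp\subset M$ is
{\it general} if it lies on no other rational hyperplane. We identify $\X(\R^t)$ with $M$, so that
the initial tropical coordinates of $m$ are $\pr{e_i}{m}$.

\subsection{The length function of a positive point}

\paragraph{The scattering diagram.}
We use the following facts from \cite{GHKK}. They are proved there with principal coefficients; the
walls of that diagram are pulled back from $M$.

\begin{enumerate}
\item[(S1)] (Theorems 1.12, 1.13.) There is a collection of {\it walls} $({\mathfrak d},n,D)$. Here
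$n\in\Lambda^+$, the set ${\mathfrak d}$ is a rational polyhedral cone spanning $n^\perp$, and $D>0$
satisfies $Dn\in\bigoplus\Z d_ie_i$. Only finitely many walls have a given {\it order} $|n|$. Crossing a
wall from the side $n>0$ to the side $n<0$ gives the automorphism
$$
K_{n,D}:X^u\longmapsto X^u(1+X^n)^{D\{u,n\}},
$$
and the opposite crossing gives its inverse. Compose these along a generic path, with later crossings
on the left. To any finite order the result depends only on the endpoints.

\item[(S2)] (The same theorems.) Let $D_n(q)$ be the sum of the numbers $D$ over the walls
$({\mathfrak d},n,D)$ containing $q$. Let $q\in n^\perp$ be general. If $n=e_i$, then $D_n(q)=d_i$.
Otherwise $D_n(q+\tau p(n))=0$ for large $\tau$, since all walls other than the initial ones are
outgoing.

\item[(S3)] (Proposition 6.4.) For $a,b\in M^\circ$ one has
$$
F_aF_b=\sum_{n\in\Lambda^+\cup\{0\}}\alpha(a,b;n)\,X^nF_{a+b+p(n)},\qquad \alpha(a,b;0)=1 .
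$$
The number $\alpha(a,b;n)\ge 0$ is the weighted count of pairs of broken lines with initial exponents
$a,b$ and total bend $n$, ending at a generic point close enough to $a+b+p(n)$. A broken line with
exponent $m$ moves with velocity $-m$. At a wall $({\mathfrak d},n',D)$ it may bend by $jn'$. This replaces
$m$ by $m+jp(n')$, and has weight $\binom{D|\pr{n'}{m}|}{j}$.

\item[(S4)] (Lemma 2.10, Theorems 1.24, 2.13, 4.9; see also \cite{N}.) The positive cone of $\bt$ is
${\cal C}_\bt=\{m~|~\pr{c_{i,\bt}}{m}\ge0\mbox{ for all }i\}$. Its interior meets no wall. If
$c_{k,\bt}=\sigma n$, then $D_n(q)=d_k$ at general points $q$ of the facet ${\cal C}_\bt\cap n^\perp$. Let
$\{g_{i,\bt}\}$ be the basis dual to $\{d_ic_{i,\bt}\}$. For $m=\sum m_ig_{i,\bt}$ with $m_i\in\Z_{\ge0}$,
one has $F_m=\prod F_{i,\bt}^{m_i}$, where $F_{i,\bt}$ are the $F$-polynomials.
\end{enumerate}

Fix $x\in\Xp$ and a finite positive number $L\ge L(x)$. Put $\xi=P_\bs(x)$. By (S3) the function
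$m\mapsto\log F_m(x)$ is subadditive on $M^\circ$. It vanishes at the $f_i$ and is finite at the $-f_i$,
so it is finite everywhere.

\begin{definition}
The {\rm length function} of $x$ is $\ \ell(m)=\lim_{k\to\infty}\frac1k\log F_{km}(x)$.
\end{definition}

It extends to a sublinear, i.e.\ convex and positively homogeneous, function on $M$, and
\begin{equation}\label{lip}
0\le\ell(m)\le L\max_i\,[-\pr{e_i}{m}]_+ .
\end{equation}
In particular $\ell$ is $L$-Lipschitz. Denote by $\ell'(q;v)$ its one-sided derivative at $q$ in the
direction $v$. For $n\in\Lambda^+$ and $q\in n^\perp$ put
$$
\eta(n,q)=\pr{n}{\xi}+\ell'(q;p(n)).
$$
By convexity, $\eta(n,q+\tau p(n))$ is a non-decreasing function of $\tau$.

The number $\eta$ extends the logarithms of cluster coordinates to all walls. Indeed, $\ell$ is linear
on ${\cal C}_\bt$, with $\ell(g_{j,\bt})=\log F_{j,\bt}(x)$, and
$p(c_{k,\bt})=\sum_j\varepsilon^\bt_{kj}g_{j,\bt}$. So the separation formula
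$X_{k,\bt}=X^{c_{k,\bt}}\prod_jF_{j,\bt}^{\varepsilon^\bt_{kj}}$ of \cite[Proposition 3.13]{FZ} gives
\begin{equation}\label{sep}
\sigma\log X_{k,\bt}(x)=\eta(n,q)
\end{equation}
for $c_{k,\bt}=\sigma n$ and $q$ in the relative interior of ${\cal C}_\bt\cap n^\perp$.

\begin{lemma}\label{kink}
Let $q$ be a general point of a rational hyperplane. Let $({\mathfrak d}_l,n_l,D_l)$ be finitely many of
the walls containing $q$. Then for every $v\in M$
$$
\ell'(q;v)+\ell'(q;-v)\ \ge\ \sum_l D_l\,|\pr{n_l}{v}|\,\log\bigl(1+e^{\eta(n_l,q)}\bigr).
$$
\end{lemma}

{\bf Proof}. The $n_l$ are positive multiples of one another. Let $U\ni q$ be the intersection of the
relative interiors of the ${\mathfrak d}_l$. Take $a,b\in M$ and $t_l\in[0,1]$, and set
$$
N_l=D_l|\pr{n_l}{a}|,\qquad n=\sum t_lN_ln_l,\qquad H(t)=-t\log t-(1-t)\log(1-t).
$$
We claim that if $q'=a+b+p(n)$ lies in $U$, then
\begin{equation}\label{entropy}
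\ell(a)+\ell(b)\ \ge\ \ell(q')+\pr{n}{\xi}+\sum_l N_lH(t_l).
\end{equation}
If the $N_l$ vanish, this is subadditivity. Otherwise, by continuity and homogeneity, we may assume
that $a,b$ are non-zero points of $M^\circ$ and that the $t_lN_l$ are integers. Choose the endpoint in
(S3) near $q'$, on the side of the hyperplane opposite to $a$. Then there is a broken line with initial
exponent $a$ whose only bend is at a point of $U$, by $t_lN_ln_l$ at the $l$-th wall. Pair it with the
straight line with exponent $b$. All terms in (S3) are non-negative, so
$$
F_a(x)F_b(x)\ \ge\ e^{\pr{n}{\xi}}F_{q'}(x)\prod_l\binom{N_l}{t_lN_l}.
$$
Apply this to $ka,kb$ and let $k\to\infty$. Stirling's formula gives (\ref{entropy}).

Now take $a=q/2+\tau v$ and $b=q/2-\tau v$, subtract $\ell(q)$, divide by $\tau$, and let $\tau\to0^+$.
We get
$$
\ell'(q;v)+\ell'(q;-v)\ \ge\ \sum_lD_l|\pr{n_l}{v}|\,\bigl(t_l\,\eta(n_l,q)+H(t_l)\bigr).
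$$
Finally, $\max_t\,(t\eta+H(t))=\log(1+e^\eta)$. \hfill$\square$

\vskip 2mm
Taking $v=\one$ and using (\ref{lip}), we obtain for general $q\in n^\perp$
\begin{equation}\label{apriori}
D_n(q)\,|n|\,\log\bigl(1+e^{\eta(n,q)}\bigr)\le L .
\end{equation}
For cluster coordinates this gives $e^\eta=O(1/|n|)$. The next two subsections improve it to an
exponential bound.

\subsection{Scattering and convex functions in a plane}\label{plane}

Let $V$ be a real plane with a lattice $V_\Z$ and a non-zero skew form $\{\ast,\ast\}$. We orient $V$ so
that $\{u,v\}>0$ when $v$ is counterclockwise from $u$. Inside a strictly convex cone we then write
$u<v$, and order rays in the same way.

For a strictly convex rational cone $\Sigma\subset V$, let $G_\Sigma$ be the group of automorphisms
$\exp\{H,\ast\}$. Here $H$ is a power series in the monomials $X^n$ with $0\ne n\in\Sigma\cap V_\Z$, and
$\{X^u,X^v\}=\{u,v\}X^{u+v}$. Every element of $G_\Sigma$ is uniquely a product of {\it terms}
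$g_\rho\in G_\rho$, where the rays $\rho\subset\Sigma$ increase from left to right \cite{KS1}.

\paragraph{Blocks and lists.}
A {\it block} $b$ is a finite non-empty set of pairs $(n,D)$, where the $n\in V_\Z\setminus\{0\}$ are
distinct and lie on one ray, $D>0$, and $D\{V_\Z,n\}\subset\Z$. Put $K_b=\prod K_{n,D}$. Let $\nu$ be the
real vector on this ray normalized by
$$
\sum_{(n,D)\in b}D\{n,u\}\,n=\{\nu,u\}\,\nu\qquad\mbox{for all }u\in V .
$$
The transvection $T(u)=u+\{\nu,u\}\nu$ belongs to $SL(V_\Z)$. This group acts on blocks, keeping the
numbers $D$.

A {\it list} is a sequence of blocks $b_1,\dots,b_r$, $r\ge2$, whose vectors $\nu_1<\dots<\nu_r$ lie in a
strictly convex cone. Its {\it scattering} is the factorization
\begin{equation}\label{scat}
K_{b_r}\cdots K_{b_1}=\prod^{\longrightarrow}_\rho g_\rho .
\end{equation}

\begin{lemma}\label{reflect}
The first term of (\ref{scat}) is $K_{b_1}$. Deleting it, and appending $K_{-b_1}$ at the right end,
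gives the scattering of the list $T_1b_2,\dots,T_1b_r,-b_1$.
\end{lemma}

{\bf Proof}. For a lattice vector $u$ on the ray of $b_j$, $j\ge2$, one has
$$
K_{b_1}^{-1}(X^u)=X^u\prod_{(n,D)\in b_1}(1+X^n)^{D\{n,u\}}=K_{-b_1}(X^{T_1u}).
$$
This is a polynomial with exponents in the cone $\Sigma$ spanned by $T_1\nu_2$ and $\nu_r$. Apply the
identity to each monomial of the Hamiltonian of $K_{b_j}$. It shows that $K_{b_1}^{-1}K_{b_j}K_{b_1}$ and
$K_{-b_1}K_{T_1b_j}K_{-b_1}^{-1}$ are the same element of $G_\Sigma$. Let $g$ be the product of these
elements over $j=r,\dots,2$. Then
$$
K_{b_r}\cdots K_{b_1}=K_{b_1}\,g,\qquad K_{-b_1}K_{T_1b_r}\cdots K_{T_1b_2}=g\,K_{-b_1}.
$$
The lemma follows, since $\Sigma$ lies strictly between $\nu_1$ and $-\nu_1$. \hfill$\square$

\vskip 2mm
Extend the indices to $\Z$ by $b_{j+r}=-b_j$, and put
$$
\beta_j=T_1\cdots T_{j-1}\nu_j\ \ (j\ge1),\qquad
\gamma_j=T_r^{-1}\cdots T_{j+1}^{-1}\nu_j\ \ (j\le r),\qquad \Psi=-T_1\cdots T_r .
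$$
Then $\beta_{j+r}=\Psi\beta_j$ and $\gamma_{j-r}=\Psi^{-1}\gamma_j$. For $1\le i\le r$ the rays of $\beta_i$ and
$\gamma_i$ increase with $i$, and $\nu_1\le\beta_i\le\nu_i\le\gamma_i\le\nu_r$.

After $j-1$ applications of Lemma \ref{reflect} the list becomes
$T_1\cdots T_{j-1}(b_j,\dots,b_{j+r-1})$. A term $g_\rho\ne1$ survives until it is the first one. So we
get the following alternative.

\begin{enumerate}
\item[$(\ast)$] Either $\beta_1<\dots<\beta_j\in\rho$ for some $j\ge1$, and
$g_\rho=K_{T_1\cdots T_{j-1}b_j}$; or $\beta_1<\beta_2<\cdots<\rho$ for all indices.
\end{enumerate}
Changing the sign of the form inverts every $K_b$ and reverses the order of rays. This gives the
mirror statement $(\ast')$ for $\gamma_r>\gamma_{r-1}>\cdots$.

\paragraph{Admissible functions.}
Let $h$ be a sublinear function on $V$, and put $h^-(u)=-h(-u)$. Let $\varphi_i^-$ and $\varphi_i^+$ be the
linear functions tangent to $h$ along the ray of $\nu_i$, from the clockwise and the counterclockwise
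side. Then
$$
h^-\le\varphi_i^\pm\le h,\qquad \varphi_i^\pm(\nu_i)=h(\nu_i),\qquad
\varphi_i^+-\varphi_i^-=\kappa_i\{\nu_i,\ast\}\ \mbox{ with }\kappa_i\ge0 .
$$
We say that $h$ is {\it admissible at} $b_i$ if $\kappa_i\ge h(\nu_i)$. This is automatic when
$h(\nu_i)\le0$.

\begin{proposition}\label{planar}
Let $h$ be admissible at all blocks of a list. Suppose that $g_\rho\ne1$ and that $h^-$ is positive on
$\rho$. Then there are a subset $J\subset\{1,\dots,r\}$, an index $i\in J$ and $A\in SL(V_\Z)$ such that:

\begin{enumerate}
\item $h(\nu_l)>0$ for all $l\in J$;
\item $g_\rho=K_{Ab_i}$;
\item $\tilde h^-(A\nu_i)\le\tilde h(\nu_i)$ for every sublinear $\tilde h$ which is admissible at the
blocks $b_l$, $l\in J$, and has $\tilde h(\nu_i)\ge0$.
\end{enumerate}
\end{proposition}

{\bf Proof}. {\it Step 1: transport across the rays.} Steps 1 and 2 apply to any sublinear function
which is admissible at the blocks involved. Admissibility at $b_l$ gives
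\begin{equation}\label{cross}
\varphi_l^-(T_lu)\le\varphi_l^+(u)\ \mbox{ if }\{\nu_l,u\}\ge0,\qquad
\varphi_l^+(u)\le\varphi_l^-(T_lu)\ \mbox{ if }\{\nu_l,u\}\le0 .
\end{equation}
The function $\varphi_{l+1}^--\varphi_l^+$ is non-negative at $\nu_{l+1}$ and at $-\nu_l$. So
$\varphi_l^+(u)\le\varphi_{l+1}^-(u)$ whenever $\{\nu_l,u\}\ge0$ and $\{\nu_{l+1},u\}\ge0$.

Given $z\in V$, apply these inequalities to $u_l=T_l^{-1}\cdots T_1^{-1}z$. Since
$\{\nu_l,u_l\}=\{\nu_l,u_{l-1}\}=\{\beta_l,z\}$, we obtain for $1\le i\le r$
\begin{equation}\label{left}
\varphi_1^-(z)\le\varphi_i^-(T_{i-1}^{-1}\cdots T_1^{-1}z)\qquad\mbox{if }\{\beta_l,z\}\ge0\mbox{ for }1\le l\le i.
\end{equation}
This uses admissibility only at $b_1,\dots,b_{i-1}$. The mirror statement, which uses
$b_{i+1},\dots,b_r$, is
\begin{equation}\label{right}
\varphi_r^+(z)\le\varphi_i^+(T_{i+1}\cdots T_rz)\qquad\mbox{if }\{z,\gamma_l\}\ge0\mbox{ for }i\le l\le r.
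\end{equation}
In particular
\begin{equation}\label{first}
h^-(\beta_i)\le\varphi_1^-(\beta_i)\le h(\nu_i),\qquad h^-(\gamma_i)\le\varphi_r^+(\gamma_i)\le h(\nu_i).
\end{equation}

{\it Step 2: combining the two sides.} Put $Q(z)=\{z,\Psi z\}$. Assume admissibility at all blocks, and
let $\beta_r<z<\gamma_1$. We claim that for $1\le i\le r$
\begin{equation}\label{both}
\bigl(\{\beta_i,z\}+\{z,\gamma_i\}\bigr)\,h^-(z)\ \le\ Q(z)\,h(\nu_i).
\end{equation}
Set $u=T_{i-1}^{-1}\cdots T_1^{-1}z$ and $v=T_i\cdots T_rz$. Then
$$
\{\nu_i,u\}=\{\beta_i,z\}>0,\qquad \{v,\nu_i\}=\{z,\gamma_i\}>0,\qquad \{v,u\}=Q(z).
$$
By (\ref{left}), $h^-(z)\le\varphi_i^-(u)$. By (\ref{right}) and the second half of (\ref{cross}),
$h^-(z)\le\varphi_i^-(v)$. Now apply $\varphi_i^-$ to the identity
$\{v,\nu_i\}u+\{\nu_i,u\}v=\{v,u\}\nu_i$. This proves (\ref{both}).

\vskip 1mm
{\it Step 3: the case when some $h(\nu_l)\le0$.} Let $l$ and $l'$ be the smallest and the largest such
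indices. By (\ref{first}), $\varphi_1^-\le0$ between $\beta_l$ and $\nu_l$, and $\varphi_r^+\le0$ between
$\nu_{l'}$ and $\gamma_{l'}$. Between $\nu_l$ and $\nu_{l'}$ one has $h\le0$. So $h^-\le0$ on the whole sector
from $\beta_l$ to $\gamma_{l'}$, and $\rho$ lies outside it.

By symmetry we may assume $\rho<\beta_l$. Then $(\ast)$ shows that $\rho$ is the ray of $\beta_i$ for some
$i<l$. Take $J=\{1,\dots,i\}$ and $A=T_1\cdots T_{i-1}$. Property 3 is (\ref{first}) for $\tilde h$.

\vskip 1mm
{\it Step 4: the case when all $h(\nu_l)>0$.} Take $J=\{1,\dots,r\}$. If $\rho\le\beta_r$ or
$\rho\ge\gamma_1$, we conclude as in Step 3. Otherwise (\ref{both}) shows that $Q$ is positive on $\rho$.

Suppose that the second alternative holds in both $(\ast)$ and $(\ast')$. Then the rays of
$\Psi^k\nu_1$ increase to a ray $\lambda\le\rho$, and the rays of $\Psi^{-k}\nu_r$ decrease to a ray
$\lambda'\ge\rho$. Both limits are fixed by $\Psi$, so $Q$ vanishes on them. Moreover $Q(\nu_1)>0$ and
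$\nu_1<\lambda$. Since $Q$ is a binary quadratic form, it is non-positive between $\lambda$ and $\lambda'$.
This is a contradiction.

So, by symmetry, we may assume that $g_\rho=K_{Ab_i}$, where $A=\Psi^kT_1\cdots T_{i-1}$ and
$1\le i\le r$. Put $z=A\nu_i=\Psi^k\beta_i$. Then $Q(\beta_i)=Q(z)>0$. By the Cayley--Hamilton theorem,
$\Psi^k$ is an integral combination of $1$ and $\Psi$. Hence the positive number $\{\beta_i,z\}$ is an
integral multiple of $Q(z)$, and so is at least $Q(z)$. Now (\ref{both}) for $\tilde h$ gives
property 3. \hfill$\square$

\subsection{The exponential estimate}

Put $\psi(k)=-\log(1-e^{-L/k})$. This function is positive and increases to infinity. Choose $k_0\ge1$
with $\psi(k_0)\ge2L$, and set
$$
R=\max\bigl(1,\ 2Lk_0/\psi(1)\bigr),\qquad \delta=L/R .
$$
Then $2\delta k\le\psi(k)$ for $1\le k\le R$, as one sees by treating $k\le k_0$ and $k\ge k_0$ separately.
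The inequality $k\log(1+e^y)\le L$ is equivalent to $\log(1+e^{-y})\ge\psi(k)$. Therefore
\begin{equation}\label{surplus}
1\le k\le R,\quad k\log(1+e^y)\le L\quad\Longrightarrow\quad y+2\delta k\le\log(1+e^y)\le L .
\end{equation}

\begin{theorem}\label{walls}
Let $q$ be a general point of $n^\perp$ with $D_n(q)>0$. If $\eta(n,q)>-\delta|n|$, then $|n|\le R$ and
$D_n(q)\ge1$.
\end{theorem}

{\bf Proof}. We use induction on $|n|$. The case $|n|=1$ is given by (S2). Let $|n|>1$.

\paragraph{Tracing the wall back.}
The function $\tau\mapsto D_n(q+\tau p(n))$ is piecewise constant, with finitely many pieces. It is
constant near $0$, and by (S2) it vanishes for large $\tau$. Let $\tau_0>0$ be the first point where its
right limit $D^{\rm in}$ differs from $D_n(q)$. Put $q_0=q+\tau_0p(n)$.

Let $V_\Z\subset\Lambda$ be the lattice of vectors vanishing at $q_0$, and $V$ its real span. The point
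$q_0$ is on the boundary of a wall, so $\dim V\ge2$. A vector of $V_\Z$ vanishing at $p(n)$ also vanishes
at $q$, and so is proportional to $n$. Hence $\dim V=2$, and the skew form is non-zero on $V$.

Near $q_0$, the walls of order at most $|n|$ are invariant under translations by $V^\perp$. We look at
them in the transversal plane formed by the points $q_0+p(u)$, $u\in V$. A vector $n'\in V_\Z$ takes the
value $\{u,n'\}$ at such a point. So the walls with exponent $n'$ lie on the {\it incoming} ray
$\R_{\ge0}n'$ and on the opposite, {\it outgoing}, ray.

The region where all the exponents are positive lies just clockwise from the incoming rays. Going
counterclockwise from it to the opposite region, we cross the incoming rays in increasing order of
exponents. Going clockwise, we cross the outgoing rays in decreasing order. By (S1), up to order $|n|$
the outgoing walls are therefore given by the scattering (\ref{scat}) of the incoming ones.

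Form blocks $b_1,\dots,b_r$ from the incoming walls of order less than $|n|$, adding up the numbers $D$
for each exponent. Factors of order exactly $|n|$ are central to this order. So the scattering of
$b_1,\dots,b_r$ contains the non-trivial factor
\begin{equation}\label{child}
K_{n,\,D_n(q)-D^{\rm in}}
\end{equation}
in its term $g_\rho$ on the ray $\rho$ of $n$. In particular $r\ge2$.

\paragraph{Two admissible functions.}
For $a\ge0$ define a sublinear function on $V$ by
$$
h_a(u)=\pr{u}{\xi+a\one}+\ell'(q_0;p(u)).
$$
The numbers $\kappa_l$ do not depend on $a$. By convexity of $\ell$ along the segment from $q$ to $q_0$,
\begin{equation}\label{pos}
h_\delta^-(n)\ge\eta(n,q)+\delta|n|>0 .
\end{equation}

Fix a block $b_l$ and put $q_\tau=q_0+\tau p(\nu_l)$. For all small $\tau>0$ outside a countable set,
$q_\tau$ is a general point of $\nu_l^\perp$. For $(n',D')\in b_l$ we then have $D_{n'}(q_\tau)=D'$ and
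$h_0(n')\le\eta(n',q_\tau)$. Derivatives of convex functions are upper semicontinuous in the following
sense \cite[Theorem 24.6]{R}: the upper limit of $\ell'(q_0+\tau y;v)$ as $\tau\to0^+$ is at most the
derivative of $\ell'(q_0;\ast)$ at $y$ in the direction $v$. So Lemma \ref{kink}, applied at $q_\tau$ with
$v=p(u)$, gives for all $u\in V$
\begin{equation}\label{kappa}
\kappa_l\,|\{\nu_l,u\}|\ \ge\ \sum_{(n',D')\in b_l}D'\,|\{n',u\}|\,\log\bigl(1+e^{h_0(n')}\bigr).
\end{equation}

Suppose that $h_\delta(\nu_l)>0$. Then $\eta(n',q_\tau)>-\delta|n'|$ for each $(n',D')\in b_l$. By induction,
$|n'|\le R$ and $D'\ge1$. By (\ref{apriori}) and (\ref{surplus}),
\begin{equation}\label{parent}
h_{2\delta}(n')\le\log\bigl(1+e^{h_0(n')}\bigr)\le L .
\end{equation}
Substitute this in (\ref{kappa}). By the normalization of $\nu_l$ we get
$\kappa_l\ge h_{2\delta}(\nu_l)$.

Thus $h_{2\delta}$ is admissible at every block where $h_\delta$ is positive. It follows that $h_\delta$ is
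admissible at all blocks.

\paragraph{Conclusion.}
By (\ref{pos}) we can apply Proposition \ref{planar} to $h=h_\delta$. By property 1, the function
$\tilde h=h_{2\delta}$ is allowed in property 3. Comparing property 2 with (\ref{child}), we find a pair
$(n',D')\in b_i$ with $n=An'$ and $D_n(q)-D^{\rm in}=D'$. Hence $D_n(q)\ge D'\ge1$. Finally, (\ref{pos}),
property 3 and (\ref{parent}) give
$$
\delta|n|\ <\ h_\delta^-(n)+\delta|n|\ =\ h_{2\delta}^-(n)\ \le\ h_{2\delta}(n')\ \le\ L .
$$
So $|n|<R$. \hfill$\square$

\vskip 2mm
{\bf Proof of Theorem \ref{A}}. Take a general point $q$ of the facet ${\cal C}_\bt\cap n^\perp$. By (S4)
and Theorem \ref{walls}, either $\eta(n,q)\le-\delta|n|$, or $|n|\le R$. In the second case (\ref{apriori})
and (\ref{surplus}) apply. In both cases $\eta(n,q)\le L-\delta|n|$. By (\ref{sep}) this is the left
inequality in (\ref{est}). The right one follows from $|\eta(n,q)|\le|n|\,\|\xi\|+L\|p(n)\|$.

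The function $L(x)$ increases with each initial coordinate, so it is bounded on compact sets. This
gives the uniformity. \hfill$\square$

\vskip 2mm
{\bf Remark}. The proof uses only that $L(x)<\infty$ at the given point. So (\ref{est}) holds for an
arbitrary quiver at every positive point where the series $F_{-f_i}$ converge.

\subsection{Passing to the limit}

Let $c_{k,\bt}=\sigma n$. Formula (\ref{mut}) can be rewritten as
$X_i'=X_iX_k^{[\sigma\varepsilon^\bt_{ik}]_+}(1+X_k^\sigma)^{-\varepsilon^\bt_{ik}}$, and
$\varepsilon^\bt_{ik}=-\sigma d_k\pr{c_{i,\bt}}{p(n)}$. Comparing with (\ref{cmut}), we see that along a
sequence of mutations at the vertices $k_1,k_2,\dots$
\begin{equation}\label{shear}
P_{\bt_j}=\phi_j\circ P_{\bt_{j-1}},\qquad
\phi_j(w)=w+\sigma_jd_{k_j}\log\bigl(1+e^{\pr{n_j}{w}}\bigr)\,p(n_j).
\end{equation}
The map $\phi_j$ preserves $\pr{n_j}{w}$, so its inverse is obtained by changing the sign $\sigma_j$. Fix
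$B$ such that $\|d_kp(n)\|\le B|n|$ for all $k$ and all $n\in\Lambda^+$.

\vskip 2mm
{\bf Proof of Theorem \ref{Bthm}}. By Theorem \ref{A},
\begin{equation}\label{decay}
\pr{n_j}{P_{\bt_{j-1}}(x)}\le C-\delta|n_j| .
\end{equation}
So $\|P_{\bt_j}(x)-P_{\bt_{j-1}}(x)\|\le Be^C|n_j|e^{-\delta|n_j|}$, which is summable. Hence $P_\infty$
exists and the convergence is uniform on compact sets. Since $|n_j|\to\infty$, dividing (\ref{decay}) by
$|n_j|$ shows that $P_\infty(x)\in\Omega$.

We now construct the inverse. Let $E\subset\Omega$ be compact and convex. Denote by $E[a]$ the set of
$w\in M\otimes\C$ whose real part is at distance less than $a$ from $E$. The functions
$\pr{n_j}{\ast}/|n_j|$ are $1$-Lipschitz. So there are $a>0$ and $J$ such that
${\rm Re}\pr{n_j}{w}\le-a|n_j|$ on $E[4a]$ for all $j>J$.

For such $j$ the maps $\phi_j^{\pm1}$ are holomorphic on $E[4a]$. Together with their first derivatives,
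they differ from the identity by $O(|n_j|^2e^{-a|n_j|})$. Increase $J$ so that the sum of these errors
over $j>J$ is less than $a$. Then the limits
$$
S_J=\lim_{k\to\infty}\phi_k\circ\dots\circ\phi_{J+1},\qquad
S_J'=\lim_{k\to\infty}\phi_{J+1}^{-1}\circ\dots\circ\phi_k^{-1}
$$
exist uniformly on $E[2a]$. For the second one we use that the finite compositions are $e^a$-Lipschitz
on $E[3a]$. Both limits are holomorphic Poisson maps which move points by less than $a$. On $E[a]$ one
has $S_JS_J'=S_J'S_J={\rm id}$. Both commute with translations by $2\pi i\,{\rm Hom}(\Lambda,\Z)$.

For $w\in E[a]$ let $\Phi(w)$ be the point of the cluster torus of $\bt_J$ with coordinates
$\exp\pr{c_{i,\bt_J}}{S_J'(w)}$. We have $S_J'=\phi_{J+1}^{-1}S_{J+1}'$, and the next mutation is biregular
at this point. So $\Phi(w)\in\X(\C)$ does not change when $J$ increases. Exhausting $\Omega$ by the sets
$E$, we get a local biholomorphism $\Phi:\Omega+iM\to\X(\C)$. It identifies two points exactly when they
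differ by an element of $2\pi i\,{\rm Hom}(\Lambda,\Z)$.

If $w\in\Omega$, then $\Phi(w)$ is a positive point and $P_\infty\Phi(w)=S_JS_J'(w)=w$. Conversely, let
$x\in\Xp$ and $w=P_\infty(x)$. Take $E=\{w\}$, and $J$ so large that $P_{\bt_J}(x)\in E[a]$. Then
$w=S_JP_{\bt_J}(x)$, so $S_J'(w)=P_{\bt_J}(x)$ and $\Phi(w)=x$. Thus $\Phi|_\Omega$ is inverse to $P_\infty$.
This proves both parts. \hfill$\square$

\subsection{Green sequences}

{\bf Proof of Proposition \ref{green}}. Let the first mutation be at $k$, so $n_1=e_k$. Using the basis
$\{c_{i,\bt_1}\}$, regard the $c$-vectors for the initial quiver $\bt_1$ as elements of $\Lambda$. A vector
has the same $i$-th coefficient in the bases $\{e_i\}$ and $\{c_{i,\bt_1}\}$ for all $i\ne k$. So a primitive
vector which is sign coherent in both bases has the same sign in both, unless it is $\pm e_k$. By
(\ref{cmut}), the two systems of $c$-vectors, and the signs of the mutations, agree until one mutates
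again at $\pm e_k$.

i) By (S2) and (S4), each positive cone lies on one side of $e_k^\perp$. The cone ${\cal C}_{\bt_1}$ is on
the negative side. A passage to the positive side would be a mutation at the $c$-vector $-e_k$, which
is not green. So all later cones are on the negative side, and $e_k$ is not a $c$-vector of any of them.
Hence $n_j\ne n_1$ for $j>1$, and the rest of the sequence is green for $\bt_1$, with the same vectors
$n_j$. Now repeat the argument.

ii) It suffices to treat finite sequences, by induction on the length. The first mutation is green,
and by induction the rest of the sequence is green for $\bt_1$. At a negative coordinate $m_l$, the
tropical form of (\ref{mut}) is $m_i'=m_i+[\varepsilon_{il}]_+m_l$, which is rule (\ref{cmut}) with
$\sigma=1$. So all along the sequence the coordinates of $m$ are its pairings with the $c$-vectors for
$\bt_1$. In particular the mutated vectors are negative on $m$. None of them is $-e_k$, since
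$\pr{e_k}{m}<0$. None of them is $e_k$, which is negative in the basis $\{c_{i,\bt_1}\}$. So the mutations
are green for $\bs$ too. \hfill$\square$

\vskip 2mm
{\bf Proof of Corollary \ref{zeros}}. Fix $x\in\Xp$ and a green sequence, and put $w_j=P_{\bt_j}(x)$. We
follow a nearby complex point $w_0'$ under the maps (\ref{shear}), and put $r_j=\|w_j'-w_j\|$. If
$r_{j-1}\le\delta/2$, then by (\ref{decay})
$$
\bigl|e^{\pr{n_j}{w_{j-1}'}}-e^{\pr{n_j}{w_{j-1}}}\bigr|\le e^C|n_j|e^{-\delta|n_j|/2}\,r_{j-1}.
$$
There is $r_*\in(0,\delta/2]$, depending only on $\delta$ and $C$, such that this is at most $1/2$ when
$r_{j-1}\le r_*$. In that case $1+e^{\pr{n_j}{w_{j-1}'}}$ has real part at least $1/2$, the point $w_j'$ is
defined, and
$$
r_j\le r_{j-1}\bigl(1+2Be^C|n_j|^2e^{-\delta|n_j|/2}\bigr).
$$
The $n_j$ are distinct. So the product of these factors is bounded by the convergent product $\Pi$ over
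all $n\in\Lambda^+$.

Hence on the ball $r_0<r_*/\Pi$, which does not depend on the sequence, the functions $1+X_{k,\bt}$ at
the mutated vertices are holomorphic and non-zero. At a green mutation $\bt\to\bt'$ the exchange
relation reads
$$
F_{k,\bt}F_{k,\bt'}=(1+X_{k,\bt})\prod_jF_{j,\bt}^{[-\varepsilon^\bt_{kj}]_+}.
$$
By induction no $F$-polynomial along the sequence vanishes on the ball. \hfill$\square$

\subsection{Orbits of the cluster modular group}

{\bf Proof of Theorem \ref{lin}}. Pass to a power of $\gamma$, given by $r$ mutations, such that the
isomorphism $\bt_r\cong\bs$ preserves the labels and $\sigma_{j+r}=\sigma_j$ for $j>J$. Define
$A\in GL(\Lambda)$ by $Ac_{i,\bt_J}=c_{i,\bt_{J+r}}$. By (\ref{cmut}), $Ac_{i,\bt_j}=c_{i,\bt_{j+r}}$ for all
$j\ge J$. So $n_{j+r}=An_j$ for $j>J$.

Since $|n_j|\to\infty$, none of these $A$-orbits is periodic. Hence each vector occurs at most $r$ times
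among the $n_j$ with $j>J$, and the sequence escapes. The identity
$X_{i,\bt_j}(\gamma x)=X_{i,\bt_{j+r}}(x)$ says that $P_{\bt_j}\circ\gamma=A^*\circ P_{\bt_{j+r}}$ for $j\ge J$.
In the limit, $P_\infty\circ\gamma=A^*\circ P_\infty$. \hfill$\square$

\vskip 2mm
{\bf Proof of Corollary \ref{harnack}}. Let $R_j=\|P_\bs(\gamma_jx)\|$, and normalize $\|m\|=1$.
Convergence to the boundary means that $R_j\to\infty$ and that $R_j^{-1}\log X_{k,\bt}(\gamma_jx)$ tends to
the coordinate $m_{k,\bt}$ of $m$, for all $k$ and $\bt$. Define $R_j'$ in the same way for $x'$.

The function $X_{k,\bt}\circ\gamma_j$ is a cluster coordinate. Let $\sigma$ be the sign of its $c$-vector,
and let $a_j,a_j'$ be the values of $-\sigma\log (X_{k,\bt}\circ\gamma_j)$ at $x$ and $x'$. By Theorem \ref{A},
$$
-C\le a_j'\le \frac C\delta\,(a_j+C),\qquad -C\le a_j\le \frac C\delta\,(a_j'+C).
$$
Taking $\bt=\bs$, we see that $R_j'/R_j$ stays in a compact subset of $\R_{>0}$. Pass to a subsequence
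where it converges, and multiply $m'$ by the limit. For given $k$ and $\bt$, pass to a further
subsequence on which $\sigma$ is constant. Dividing by $R_j$, we find that $-\sigma m_{k,\bt}$ and
$-\sigma m'_{k,\bt}$ are non-negative, and that each is at most $C/\delta$ times the other.
\hfill$\square$

\end{document}
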